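\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Existence and attraction of heteroclinic cycles in ensembles\\ of generalized Lotka--Volterra elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study ensembles of $n$ bistable Lotka--Volterra elements with threshold $\gamma$ and couplings $\alpha\le\beta$. For $n=4$, Korotkov, Syundyukova, Gubina and Osipov showed that heteroclinic cycles on the edges of the invariant hypercube exist exactly when $\alpha+1<\gamma<\beta$, and listed 21 such cycles. We prove that for every $n\ge3$ the exact condition is $m\alpha+1<\gamma<m\beta$ with $m=\lfloor (n-1)/2\rfloor$. We also find the least size of an arbitrarily wired ensemble that has such a cycle. For $n=4$ we then describe the limit of almost every trajectory, for all couplings outside fourteen lines. The limit is a stable vertex or one particular cycle of the 21. This cycle attracts a set of positive measure if and only if $\max(\alpha+1,\alpha+\beta)<\gamma<\beta$.
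\end{abstract}

\section{Introduction}
Generalized Lotka--Volterra equations are a standard description of interacting neural populations \cite{FT}. They can produce winnerless competition, in which activity passes from one group of elements to another indefinitely \cite{ML,Rab}. In phase space this regime corresponds to an attracting heteroclinic cycle. When several cycles are joined into a network, they compete for trajectories \cite{KS}. A model of switching activity therefore raises two questions: which cycles exist, and which of them are reached from typical initial conditions.

Cycles in ensembles of three excitable elements were studied in \cite{K24,K25}, and \cite{K25} reports a stable cycle coexisting with two unstable ones. The closest work is that of Korotkov, Syundyukova, Gubina and Osipov \cite{KSGO} on four elements. Their main theorem is a criterion for the existence of a cycle on the edges of the invariant hypercube. They list 21 cycles $\Gamma_1,\dots,\Gamma_{21}$, which form six networks $\mathfrak G_1,\dots,\mathfrak G_6$ in different parts of the parameter plane. Attraction is illustrated there by a numerical example.

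The local stability of a given cycle can be tested with transition matrices \cite{HS,Pod,ADP,PR}. For replicator dynamics in games, Biggar and Papadimitriou \cite{BP} recently gave a spectral test and proved that cycles with no outgoing edges are attractors. Our proposition \ref{p:local} is a local result of this type. For the global results we adapt two other ideas from game dynamics. One is to follow phase volume in logarithmic coordinates \cite{AL,Fl,CP}, where the accessible volume grows only polynomially in time (see also \cite{Hi}). The other is to compare a trajectory with a piecewise linear one on long time scales \cite{HSV}.

This article extends the criterion of \cite{KSGO} to any number of elements (theorem \ref{t:exist}) and gives its counterpart for arbitrary wirings (theorem \ref{t:size}). For every $n$ we show that, when the criterion fails, almost every trajectory tends to an equilibrium, and we give an open set of parameters with an attracting cycle (theorem \ref{t:alln}). For the model of \cite{KSGO} itself we classify the limits of almost all trajectories (theorem \ref{t:four}). The statements about almost all trajectories exclude finitely many lines of the plane $(\alpha,\beta)$.

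\section{Single element}
An element with activity $0\le\rho\le1$, threshold $0<\gamma<1$ and constant input $h$ obeys
\[
\dot\rho=\rho(1-\rho)(\rho+h-\gamma).
\]
For $\gamma-1<h<\gamma$ it is bistable. For $h>\gamma$ the interval $(0,1)$ is a trajectory from $0$ to $1$, and we say that the element \emph{switches on}. For $h<\gamma-1$ it is a trajectory from $1$ to $0$, and the element \emph{switches off}. As in \cite{KSGO}, only connections given by these strict inequalities are counted.

\section{The model of the ensemble of $n$ elements}
For $n\ge3$ consider the following system on the invariant hypercube $[0,1]^n$:
\begin{equation}\label{model}
\dot\rho_i=\rho_i(1-\rho_i)v_i,\qquad v_i=\rho_i+h_i-\gamma,\qquad h_i=\sum_{j\ne i}A_{ij}\rho_j .
\end{equation}
In each pair $A_{ij},A_{ji}$ one coefficient equals $\alpha$ and the other equals $\beta$. A choice for every pair is a \emph{wiring}. The \emph{alternating ensemble} has the wiring
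\begin{equation}\label{alt}
(A_{ij},A_{ji})=\begin{cases}(\alpha,\beta),& j-i \text{ odd},\\ (\beta,\alpha),& j-i\text{ even},\end{cases}\qquad i<j .
\end{equation}
For $n=4$ this is exactly the system of \cite{KSGO}. The renumbering $i\mapsto n+1-i$ exchanges $\alpha$ and $\beta$ in \eqref{alt}, so we assume $\alpha\le\beta$ throughout. We say that $j$ \emph{excites} $i$ if $A_{ij}=\beta$ and \emph{inhibits} $i$ if $A_{ij}=\alpha$. These words describe the effect on $\dot\rho_i$ when $\alpha<0<\beta$; the convention in \cite{KSGO} is the opposite one.

A \emph{state} is a set $S\subset\{1,\dots,n\}$ of active elements. The vertex $O_S$ has $\rho_i=1$ for $i\in S$ and $\rho_i=0$ otherwise. We write $v_i(S)$ and $h_i(S)$ for the values at $O_S$. The eigenvalues at $O_S$ are $v_i(S)$ for $i\notin S$ and $-v_i(S)$ for $i\in S$. Element $i$ is \emph{unstable} in $S$ if its eigenvalue is positive, that is,
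\begin{equation}\label{unst}
i\notin S,\ h_i(S)>\gamma\qquad\text{or}\qquad i\in S,\ h_i(S)<\gamma-1 .
\end{equation}
The parameters are \emph{nondegenerate} if all $v_i(S)$ are nonzero. For fixed $\gamma$ this excludes finitely many lines of the plane $(\alpha,\beta)$. For the alternating ensemble with $n=4$ these are the fourteen lines on which one of $\alpha$, $\beta$, $2\alpha$, $2\beta$, $\alpha+\beta$, $2\alpha+\beta$, $\alpha+2\beta$ equals $\gamma$ or $\gamma-1$.

\subsection{Existence of heteroclinic cycles on the edges of the hypercube}
Call $S\to S'$ a \emph{transition} if $S'\neq S$ and every element that changes is unstable in $S$. A heteroclinic cycle on the edges, or \emph{edge cycle}, corresponds to a closed chain of transitions in which one element changes at a time. In any closed chain, an element that changes must switch both on and off. By \eqref{unst}, a closed chain therefore requires $\alpha<0<\beta$.

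Put $m=\lfloor(n-1)/2\rfloor$ and $I=\{n-2m,\dots,n\}$. For $i,j\in I$, the rule \eqref{alt} says that $j$ excites $i$ exactly when $i-j\in\{-2,-4,\dots,-2m\}$ modulo $2m+1$. Arrange $I$ on a circle in steps of $-2$. Then $I$ is a \emph{ring}: each element is excited by the $m$ elements before it and inhibited by the $m$ elements after it.

Let $m$ consecutive elements of the ring be active. The next element has input $m\beta$. After it has switched on, the first active element has input $m\alpha$. Hence, if
\begin{equation}\label{E}
m\alpha+1<\gamma<m\beta,
\end{equation}
the arcs of lengths $m$ and $m+1$ form an edge cycle with $4m+2$ saddles. We denote it by $\Gamma$. For $n=4$ it is the cycle
\[
\Gamma_{16}:\ O_2\to O_{2,3}\to O_3\to O_{3,4}\to O_4\to O_{2,4}\to O_2
\]
of \cite{KSGO}. Proposition \ref{p:chain} (see appendix) shows that no closed chain exists when \eqref{E} fails. This gives the first theorem, whose case $n=4$ is the main theorem of \cite{KSGO}.

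\begin{theorem}\label{t:exist}
The alternating ensemble of $n\ge3$ elements has an edge cycle if and only if \eqref{E} holds.
\end{theorem}

Other wirings may need fewer elements. For $\alpha<0<\beta$, let $L$ be the least positive integer with $L\alpha+1<\gamma<L\beta$, and put
\[
P=\Big\lfloor\frac{\gamma-L\alpha}{\beta-\alpha}\Big\rfloor+1,\qquad
Q=\Big\lfloor\frac{1-\gamma+L\beta}{\beta-\alpha}\Big\rfloor+1 .
\]

\begin{theorem}\label{t:size}
Some wiring of $n$ elements has an edge cycle if and only if $\alpha<0<\beta$ and $n\ge P+Q+1$.
\end{theorem}
\begin{proof}
Take a state of least size $k_0$ on an edge cycle. It is entered by switching an element off and left by switching one on. So $k_0\alpha<\gamma-1$ and $k_0\beta>\gamma$, which gives $k_0\ge L$. Thus every switch on the cycle occurs with $k\ge L$ other elements active. If an element switches on with $p$ active exciters, then $k\alpha+p(\beta-\alpha)>\gamma$, so $p\ge P$. If it switches off with $q$ active inhibitors, then $k\beta-q(\beta-\alpha)<\gamma-1$, so $q\ge Q$. Some element does both, and therefore $n-1\ge P+Q$.

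Conversely, the definitions give $P\le L$, $Q\le L$ and $P+Q>L$. Put $k=P+Q-L$ and take a ring of $2k+1$ elements. Add $L-Q$ elements that excite the whole ring and $L-P$ elements that inhibit it, and keep these at $\rho=1$. This uses $P+Q+1$ elements; keep any others at $\rho=0$. The element following an active arc of length $k$ has input $L\alpha+P(\beta-\alpha)>\gamma$. The first element of an active arc of length $k+1$ has input $L\beta-Q(\beta-\alpha)<\gamma-1$. So these arcs form an edge cycle.
\end{proof}

For example, $\alpha=-0.3$, $\beta=2$, $\gamma=0.25$ give $L=3$, $P=1$, $Q=3$. The alternating ensemble then needs seven elements, and the best wiring needs five.

\subsection{Attraction to heteroclinic cycles and networks}
From now on the ensemble is the alternating one. ``Almost every'' refers to Lebesgue measure on $[0,1]^n$, and a trajectory \emph{tends to} a set if that set is its $\omega$-limit set. In the coordinates $x_i=\ln\frac{\rho_i}{1-\rho_i}$, the system \eqref{model} reads $\dot x_i=v_i$.

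A \emph{switching path} is a continuous curve $X:[1,\infty)\to\mathbb R^n$ together with a state $S(t)$ that changes finitely often on bounded intervals, such that between changes
\[
\dot X_i=v_i(S),\qquad X_i>0\ \text{ for } i\in S,\qquad X_i<0\ \text{ for } i\notin S .
\]
Several elements may change at once. The coordinate of a changing element passes through zero, which gives the following rule.
\begin{quote}
(R) At a change $S\to S'$, each changing element is unstable in $S$ and is not unstable in $S'$.
\end{quote}
A path is \emph{finite} or \emph{infinite} according to its total number of changes. An infinite path contains a closed chain of transitions. A path in which eventually only one element can change is finite, because the input of that element is constant.

Proposition \ref{p:path} (see appendix) attaches a switching path to almost every trajectory. The trajectory accumulates at every vertex visited by the path, and it tends to a stable vertex if the path is finite. So it remains to study infinite paths.

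Consider the following subset of the region \eqref{E}:
\begin{equation}\label{A}
m\beta+\alpha<\gamma<m\beta,\qquad m\alpha+1<\gamma<(m-1)\alpha+1 .
\end{equation}
It is open and nonempty for every $m$ and $\gamma$. Under \eqref{A}, for a state $S\subset I$:
\begin{itemize}
\item[(i)] an inactive element of $I$ with an active inhibitor has a negative eigenvalue;
\item[(ii)] an active element with an inactive inhibitor in $I$ has a negative eigenvalue.
\end{itemize}
Hence at each vertex of $\Gamma$ exactly one element of $I$ is unstable, and the other elements of $I$ have negative eigenvalues. For even $n$, element $1$ supplies a second unstable direction at one of these vertices. Even so, proposition \ref{p:local} shows that every interior trajectory passing close enough to a vertex $O_S\in\Gamma$ with $n\in S$ tends to $\Gamma$. Proposition \ref{p:odd} describes the infinite paths for odd $n$.

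\begin{theorem}\label{t:alln}
Let $n\ge3$ and let the parameters be nondegenerate.
\begin{enumerate}
\item If \eqref{E} fails, almost every trajectory tends to a stable vertex. The same is true if $n$ is odd and $\alpha+\beta>2\gamma$.
\item If \eqref{A} holds, all trajectories from a nonempty open set tend to $\Gamma$.
\item If \eqref{A} holds and $n$ is odd, almost every trajectory tends to $\Gamma$ or to a stable vertex.
\end{enumerate}
\end{theorem}
\begin{proof}
In part 1 all switching paths are finite, by propositions \ref{p:chain} and \ref{p:odd}(b), so proposition \ref{p:path} applies. Part 2 is proposition \ref{p:local}. In part 3 an infinite path visits all vertices of $\Gamma$, by proposition \ref{p:odd}(a). The trajectory accumulates at these vertices, and proposition \ref{p:local} applies.
\end{proof}

For $n=3,4$ we have $m=1$, and \eqref{A} becomes
\begin{equation}\label{A1}
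\max(\alpha+1,\ \alpha+\beta)<\gamma<\beta .
\end{equation}
Proposition \ref{p:four} shows that under \eqref{A1} an infinite path attached to a trajectory eventually follows $\Gamma$. It also shows that in the rest of the region \eqref{E} all such paths are finite. The argument just given then yields a complete classification.

\begin{theorem}\label{t:four}
Let $n=3$ or $n=4$, and let the parameters be nondegenerate. If \eqref{A1} holds, almost every trajectory tends to a stable vertex or to $\Gamma$, and the basin of $\Gamma$ has nonempty interior. If \eqref{A1} fails, almost every trajectory tends to a stable vertex.
\end{theorem}

The theorem covers all possible limit sets. In particular, no periodic orbit, chaotic set or heteroclinic cycle off the edges is the limit of a positive measure of trajectories.

In the partition of \cite{KSGO}, the networks $\mathfrak G_2$ and $\mathfrak G_5$ occupy the part $\alpha+\beta>\gamma$ of the existence region, and the other four occupy the part $\alpha+\beta<\gamma$, up to degenerate lines. This gives the following consequence.

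\begin{corollary}
Let $n=4$ and let the parameters be nondegenerate. The basins of the networks $\mathfrak G_2$ and $\mathfrak G_5$ have measure zero. The basins of $\mathfrak G_1,\mathfrak G_3,\mathfrak G_4,\mathfrak G_6$ have positive measure and coincide, up to a null set, with the basin of $\Gamma_{16}$. The basins of the other twenty cycles always have measure zero.
\end{corollary}

The values $\alpha=-2$, $\beta=2.1$, $\gamma=0.8$ used for the time series in \cite{KSGO} are nondegenerate and satisfy \eqref{A1}.

\section{Conclusions}
\begin{itemize}
\item Edge cycles in the alternating ensemble of any size exist exactly under condition \eqref{E}. Over all wirings, the least size that admits an edge cycle is $P+Q+1$.
\item For nondegenerate parameters, an alternating ensemble without edge cycles settles at a stable vertex from almost every initial condition.
\item For three or four elements and nondegenerate parameters, switching activity persists with positive probability exactly under condition \eqref{A1}, and it then follows a single cycle. With four elements, the first element falls silent in this regime.
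\item For $n\ge5$, condition \eqref{A} is shown only to be sufficient for attraction. The exact region for these $n$, and the typical dynamics on the degenerate lines, remain open.
\end{itemize}

\appendix

\section{Proof of proposition 1}
\begin{proposition}\label{p:chain}
If the alternating ensemble has a closed chain of transitions, then \eqref{E} holds.
\end{proposition}
\begin{proof}
We know that $\alpha<0<\beta$. If $n=2m+1$, every element has $m$ exciters and $m$ inhibitors. So $m\alpha\le h_i\le m\beta$, and \eqref{unst} gives \eqref{E}.

Let $n=2m+2$. Odd elements have $m$ exciters and $m+1$ inhibitors. Even elements have $m+1$ exciters and $m$ inhibitors. Let $p\le q$ be the smallest and the largest element that change along the chain, and suppose that \eqref{E} fails.

If $m\beta\le\gamma$, odd elements cannot switch on, so they never change. The even element $q$ can switch on only when all its exciters are active. These include the odd elements between $p$ and $q$.

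If $m\alpha+1\ge\gamma$, even elements cannot switch off, so they never change. The odd element $p$ can switch off only when all its inhibitors are active. These include the even elements between $p$ and $q$.

In both cases $q-p=2r$ with $r\ge0$, and the $r$ elements of the other parity between $p$ and $q$ are always active. They inhibit $p$ and excite $q$. The elements $p+2,\dots,q$ of the same parity excite $p$, and the elements $p,\dots,q-2$ of that parity inhibit $q$. The elements $j$ outside $[p,q]$ do not change and satisfy $A_{pj}=A_{qj}$, so they give $p$ and $q$ the same constant input $H$. Thus along the whole chain
\[
h_p\le H+r(\alpha+\beta)\le h_q .
\]
Since $p$ switches on and $q$ switches off, we get $\gamma<H+r(\alpha+\beta)<\gamma-1$, a contradiction.
\end{proof}

\section{Proof of proposition 2}
\begin{proposition}\label{p:path}
Let the parameters be nondegenerate. For almost every trajectory there are times $T_k\to\infty$ such that $x(T_kt)/T_k$ converges locally uniformly to a switching path. For every state $S$ of this path, $O_S$ is an $\omega$-limit point of the trajectory. If the path is finite, the trajectory tends to a stable vertex.
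\end{proposition}
\begin{proof}
Put $\Phi(t)=\int_0^t\sum_i\rho_i(1-\rho_i)\,ds$ and $V=\max_{i,\rho}|v_i|$. The integrand is the divergence of the field $\dot x=v$, so the time-$t$ map in the coordinates $x$ has Jacobian $e^{\Phi(t)}$. This map is injective and moves each coordinate by at most $Vt$. Hence for any ball $B$ of initial points
\[
\int_B e^{\Phi(t)}\,dx\le C_B(1+t)^n .
\]
The points of $B$ with $e^{\Phi(2^k)}>k^2 2^{nk}$ therefore form a set of measure $O(k^{-2})$. By the Borel--Cantelli lemma and the monotonicity of $\Phi$, almost every trajectory satisfies $\Phi(t)-(n+1)\ln t\to-\infty$.

Fix such a trajectory, and let $T_k$ be a point where $\Phi(t)-(n+1)\ln t$ attains its maximum over $[k,\infty)$. Then
\[
\Phi(KT_k)-\Phi(T_k)\le(n+1)\ln K\qquad\text{for all }K\ge1 .
\]
Put $\rho^k(t)=\rho(T_kt)$. Since $|\dot\rho_i|\le V\rho_i(1-\rho_i)$, the variation of $\rho_i^k$ on $[1,K]$ is at most $V(n+1)\ln K$. Also
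\[
\int_1^K\sum_i\rho_i^k(1-\rho_i^k)\,dt\le\frac{(n+1)\ln K}{T_k}\to0 .
\]
By Helly's selection theorem, a subsequence of $\rho^k$ converges pointwise on $[1,\infty)$ to a function of locally bounded variation. By the last estimate its value is a vertex for almost all $t$. Distinct vertices are at distance at least $1$, so the limit agrees almost everywhere with $O_{S(t)}$, where $S(t)$ changes finitely often on bounded intervals.

Pass to a further subsequence on which the bounded vectors $x(T_k)/T_k$ converge. The derivative of $x(T_kt)/T_k$ is $v(\rho^k(t))$. By dominated convergence these curves converge locally uniformly to a curve $X$ with $\dot X=v(S(t))$. If $X_i(t)>0$ then $\rho_i^k(t)\to1$, and if $X_i(t)<0$ then $\rho_i^k(t)\to0$. So on an interval where $S$ is constant, $X_i\ge0$ for $i\in S$ and $X_i\le0$ for $i\notin S$. Each $X_i$ is linear there with nonzero slope, so the inequalities are strict inside the interval. Thus $X$ is a switching path, and $\rho(T_kt)\to O_{S(t)}$ between changes.

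The last state $S$ of a finite path has no unstable element, since the coordinate of such an element would reach zero. So $O_S$ is asymptotically stable. It is an $\omega$-limit point of the trajectory, and hence its limit.
\end{proof}

\section{Proof of proposition 3}
\begin{proposition}\label{p:local}
Assume \eqref{A}, and let $O_S$ be a vertex of $\Gamma$ with $n\in S$. Every interior trajectory that passes close enough to $O_S$ tends to $\Gamma$.
\end{proposition}
\begin{proof}
Number the states of $\Gamma$ cyclically as $S_1,\dots,S_\ell=S$. Let $i_k$ be the element that changes on leaving $S_k$. For $j\in I$ put $\nu_{kj}=|v_j(S_k)|>0$, and put $\mu_k=\nu_{k,i_k}$. The term $\rho_i$ in $v_i$ gives $\nu_{k,i_{k-1}}=1+\mu_{k-1}$.

\emph{The linear return map.} Define $M_k:\mathbb R^{I\setminus\{i_{k-1}\}}\to\mathbb R^{I\setminus\{i_k\}}$ by
\[
(M_ky)_j=y_j+\frac{\nu_{kj}}{\mu_k}\,y_{i_k},\qquad\text{where } y_{i_{k-1}}=0,
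\]
and put $M=M_\ell\cdots M_1$. Each $M_k$ is nonnegative and maps positive vectors to positive vectors. If $y\ge0$ and $y_j>0$, this coordinate stays positive until a step with $i_k=j$, and that step makes all coordinates positive. So $M$ is a positive matrix. Since $|\det M_k|=(1+\mu_{k-1})/\mu_k$, we have $|\det M|>1$. By Perron's theorem, $M\xi=\Lambda\xi$ for some $\xi>0$ and $\Lambda>1$. Fix $0<\varepsilon<1$ such that $\vartheta=(1-\varepsilon)/(1+\varepsilon)$ satisfies $\vartheta^\ell\Lambda>1$.

\emph{Element $1$ for even $n$.} We have $A_{1j}=A_{nj}$ for $1<j<n$. So $d=x_n-x_1$ satisfies
\begin{equation}\label{twin}
\dot d=(\beta-1)\rho_1+(1-\alpha)\rho_n ,
\end{equation}
and $\dot d\ge|\alpha|\rho_n>0$ whenever $d\ge0$. Also $\dot x_1\le\rho_1+m\beta+\alpha\rho_n-\gamma$. By \eqref{A} there is $\kappa>0$ such that, for all large $r$,
\begin{equation}\label{down}
\dot x_1\le-\kappa\quad\text{whenever } x_1\le-r,\ x_n\ge r .
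\end{equation}
Hence the set $\{x_1\le-r,\ d\ge2r\}$ is forward invariant. It contains all interior points near $O_S$. For even $n$ we work inside this set, where $\rho_1\le e^{-r}$.

\emph{One passage.} For $j\in I$ put $z_j=x_j$ if $j\in S_k$ and $z_j=-x_j$ otherwise. Let $B_k=\{z_j\ge r\text{ for all } j\in I\}$. At the vertex $O_{S_k}$ the velocities are $\dot z_{i_k}=-\mu_k$ and $\dot z_j=\nu_{kj}$ for $j\ne i_k$. Take $r$ so large that in $B_k$ these values hold with relative error at most $\varepsilon$. We may also assume that $\dot z_{i_k}\le-\mu_k/2$ whenever $z_j\ge r$ for all $j\ne i_k$, because the term $\rho_{i_k}$ only accelerates the switch.

Let a trajectory enter $B_k$ with $z_{i_{k-1}}=r$ and with $z_j=r+y_j$, $y_j>0$, for the other $j$. It leaves through $z_{i_k}=r$ after a finite time, which is at least $y_{i_k}/((1+\varepsilon)\mu_k)$. At that moment $z_j-r\ge\vartheta(M_ky)_j$ for $j\ne i_k$. Then $z_{i_k}$ falls to $-r$ in time at most $4r/\mu_k$, while the other coordinates change by at most a constant $C$. So the trajectory enters $B_{k+1}$ with
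\[
y'\ge\vartheta M_ky-C\mathbf 1 ,
\]
provided the right-hand side is positive. Here $\mathbf 1=(1,\dots,1)$, and vector inequalities are componentwise.

\emph{Iteration.} Suppose that $y\ge R\xi$ on entering $B_1$, with $R$ large. All the intermediate lower bounds are then of order $R$. After one turn
\[
y\ge\vartheta^\ell\Lambda R\xi-C'\mathbf 1\ge\Lambda'R\xi
\]
with constants $C'$ and $\Lambda'>1$. A trajectory close enough to $O_S$ does enter $B_1$ in this way. It therefore makes infinitely many turns, and all entry values $y_j$ tend to infinity.

In $B_k$ the coordinate $z_{i_{k-1}}$ grows and $z_{i_k}$ falls at comparable rates, so at least one of them is always large. All the other $z_j$ are large as well. Hence the coordinates in $I$ approach the edges of $\Gamma$, and every edge is followed on every turn.

For even $n$ it remains to show that $\rho_1\to0$. We have $\int^\infty\rho_n\,dt=\infty$, so $d\to\infty$. Fix $r'>r$. Once $d\ge r+r'$, the inequality $x_1\ge-r'$ implies $x_n\ge r$, and \eqref{down} applies. So eventually $x_1\le-r'$. Thus $x_1\to-\infty$.
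\end{proof}

\section{Proof of proposition 4}
\begin{proposition}\label{p:odd}
Let $n=2m+1$.
\begin{itemize}
\item[(a)] Under \eqref{A}, every infinite switching path eventually follows $\Gamma$.
\item[(b)] If $\alpha+\beta>2\gamma$, every switching path is finite.
\end{itemize}
\end{proposition}
\begin{proof}
(a) By (i) and (ii), an element can switch on only when $1\le|S|\le m$, and off only when $|S|\ge m+1$. So each change either only adds or only removes elements, and both kinds occur infinitely often.

An adding change never produces the full state. Indeed, an element of $S$ inhibits $m$ others. At least one of them is inactive, and by (i) it stays inactive.

Now take a removing change $S\to S'$ that is not the first change and is followed by an adding one. Then $S$ is not the full state, and $|S'|\le m$. By (ii), $S$ contains a maximal arc of at least $m+1$ active elements. The last $m$ elements of this arc have an inactive inhibitor, so they remain in $S'$. Hence $S'$ is an arc of length $m$, which is a state of $\Gamma$. Each state of $\Gamma$ has only one unstable element, so the path follows $\Gamma$ from then on.

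(b) Each element excites $m$ elements and is excited by $m$. So as many excitatory couplings leave a set $S$ as enter it. With $k=|S|$ this gives
\[
\frac{d}{dt}\sum_i\max(-X_i,0)=-\sum_{i\notin S}v_i(S)=-(n-k)\Big(k\,\frac{\alpha+\beta}{2}-\gamma\Big).
\]
For $0<k<n$ the right-hand side is at most a negative constant. So the path reaches the empty or the full state, and neither has an unstable element.
\end{proof}

\section{Proof of proposition 5}
\begin{proposition}\label{p:four}
Let $n=3$ or $n=4$, let $\alpha+1<\gamma<\beta$, and let the parameters be nondegenerate. If a path given by proposition \ref{p:path} is infinite, then $\alpha+\beta<\gamma$ and the path eventually follows $\Gamma$.
\end{proposition}
\begin{proof}
We treat $n=4$. For $n=3$, number the elements $2,3,4$ and use cases 1 and 2 below with element $1$ omitted. Put
\[
a=-\alpha,\quad b=\beta-\gamma,\quad \delta=1-\gamma,\quad f=a-\delta,\quad g=a+\gamma=f+1,\quad \eta=g/b .
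\]
All these numbers are positive. Put also
\[
c=\alpha+\beta-\gamma=b-a=\beta-g ,
\]
which is nonzero by nondegeneracy. We write $134$ for the state $\{1,3,4\}$, and so on, and $t_S$ for the duration of a visit to $S$. The velocities are listed in table \ref{tab}.

\begin{table}[ht]
\centering\small
$\begin{array}{|c|cccc||c|cccc|}
\hline
S&v_1&v_2&v_3&v_4&S&v_1&v_2&v_3&v_4\\ \hline
\emptyset&-\gamma&-\gamma&-\gamma&-\gamma&23&c&-f&b+1&c\\
1&\delta&b&-g&b&24&-g-a&b+1&c&-f\\
2&-g&\delta&b&-g&34&c&c&-f&b+1\\
3&b&-g&\delta&b&123&1+c&1+c&1+c&c+\beta\\
4&-g&b&-g&\delta&124&-f-a&b+1+\beta&c-a&1+c\\
12&-f&b+1&c&c&134&1+c&c+\beta&-f-a&b+1+\beta\\
13&b+1&c&-f&b+\beta&234&c-a&1+c&1+c&1+c\\
14&-f&b+\beta&-g-a&b+1&1234&1+c-a&1+c+\beta&1+c-a&1+c+\beta\\ \hline
\end{array}$
\caption{Velocities at the vertices for $n=4$.}\label{tab}
\end{table}

Let the path be infinite, and put $D=X_4-X_1$. By \eqref{twin}, $D$ can decrease only when $1$ is active and $4$ is not, and then $D<0$. So there are two possibilities.
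\begin{itemize}
\item From some time on $D>0$. Then element $1$ can be active, or change, only while $4$ is active.
\item Always $D\le0$. Then element $4$ can be active only while $1$ is active.
\end{itemize}

\medskip\noindent\textbf{Case 1: eventually $D>0$, and $c<0$.}
We have $v_1<0$ in the states $4$, $24$, $34$, $234$, so element $1$ no longer switches on. Suppose that it stays active. Then so does $4$, and $3$ cannot switch on, because $v_3<0$ in $14$ and $124$. Eventually only element $2$ changes, which is impossible. So element $1$ is eventually inactive. Then $(X_2,X_3,X_4)$ is an infinite path of the ring of three elements, and \eqref{A} holds. By proposition \ref{p:odd}(a) the path eventually follows $\Gamma$.

We show that the remaining cases cannot occur.

\medskip\noindent\textbf{Case 2: eventually $D>0$, and $c>0$.}
The state $1234$ can be left only if $1+c<a$. The state $234$ can be left only if $c>a$, and only for $1234$. So the path avoids $\emptyset$ and $234$, and it visits $1234$ only if $1+c<a$. Rule (R) forbids $23\to34$ and $24\to23$. By the table, the path eventually consists of rounds
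\[
2\to23\to3\to34\to\cdots\to24\to2 ,
\]
where the dots stand for some of the states $134$, $1234$, $14$, $124$, $4$, in this order.

At the start of a round $X_4=0$, $X_2=u>0$ and $X_3=-w<0$. Let $u',w'$ be these values for the next round. We show that $u/w$ is bounded and yet grows geometrically. The first three durations are
\[
t_2=\frac wb,\qquad t_{23}=\frac{u+\delta t_2}{f},\qquad t_3=\frac{gt_2-ct_{23}}{b}.
\]
Since $t_3>0$, every round satisfies
\begin{equation}\label{bound}
u/w<f\eta/c .
\end{equation}
Put $\theta=\beta/a$. From $\beta>g$ and $a<b$ we get $\theta>\eta$. Also $(b+1)/f=(\beta+\delta)/(a-\delta)>\theta$. On entering $34$ we therefore have
\begin{equation}\label{entry}
X_4=0,\qquad X_3\ge(b+1)t_{23}\ge\theta u,\qquad -X_2=gt_3\le\eta^2w .
\end{equation}

The derivative of $X_4+\theta X_3$ is $b+1-\theta f>0$ in $34$ and $134$, and it is $(1+\theta)(1+c)>0$ in $1234$. So $X_4\ge\theta^2u$ when element $3$ switches off. The coordinate $X_4$ increases in $14$, $124$ and $4$. Hence $t_{24}\ge\theta^2u/f$, and
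\[
u'\ge(b+1)t_{24}\ge\theta^3u .
\]

To estimate $w'$, put $\lambda=g/(1+c)$ and
\[
Z=\lambda\max(X_1,0)+\eta\max(-X_2,0)+\max(-X_3,0).
\]
From the entry into $34$ to the end of the round, $\dot Z$ takes the values
\[
\begin{array}{c|ccccccc}
S&34&134&1234&14&124&4&24\\ \hline
\dot Z&-\eta c&g-\eta(c+\beta)&\lambda(1+c-a)&a-\eta\beta-\lambda f&a-c-\lambda(a+f)&0&-c
\end{array}
\]
None of them is positive. For $134$ and $14$ this follows from $\eta\beta>g>a$. For $1234$ it follows from $1+c<a$. For $124$ it is clear if $c\ge a$. If $c<a$, then $a-1<f$ gives
\[
(a-c)(1+c)=a+c(a-1-c)\le a+cf\le ag ,
\]
so $a-c\le\lambda a$. By \eqref{entry}, $Z\le\eta^3w$ on entering $34$, and $Z=w'$ at the end of the round. Thus $w'\le\eta^3w$.

Each round multiplies $u/w$ by at least $(\theta/\eta)^3>1$. This contradicts \eqref{bound}.

\medskip\noindent\textbf{Case 3: always $D\le0$, and $\beta\ge1$.}
By \eqref{twin}, $x_4-x_1$ increases along the original trajectory. So its rescaled limit satisfies $D\ge0$, and hence $D\equiv0$. Element $4$ is never active, since otherwise $\dot D>0$. Element $1$ is never active, since $X_1=X_4$. Then element $2$ cannot switch on, and eventually only element $3$ changes. This is impossible.

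\medskip\noindent\textbf{Case 4: always $D\le0$, and $\beta<1$.}
Since $g>1$, we have
\begin{equation}\label{small}
c<0,\qquad 0<1-\beta<|c|,\qquad b<a,\qquad \eta>1 .
\end{equation}
The change $3\to134$ is impossible: it occurs at $D=0$ and is followed by $\dot D>0$. The table leaves only these successors:
\begin{gather*}
2\to23,\qquad 23\to3,\qquad 3\to13,\qquad 13\to1,\,14,\,134,\qquad 1\to12,\,14,\,124,\\
134\to14,\,124,\,1234,\qquad 14\to124,\qquad 124\to12,\,2,\qquad 12\to2 .
\end{gather*}
The change $134\to1234$ needs $c+\beta>0$, and then $1234$ can be followed only by $124$. The path cannot alternate forever between $123$ and $1234$. So it eventually consists of rounds $2\to23\to3\to13\to\cdots\to2$. If element $4$ is active during a round, it switches off on leaving $124$. This requires $1+c<0$, that is,
\begin{equation}\label{gbig}
g>1+\beta .
\end{equation}

At the start of a round $X_1=0$, $X_3=-w<0$ and $X_4=-\Delta\le0$. Primes again denote the next round. We have $t_2=w/b$. The coordinate $X_1$ falls to $-\eta w$ in the state $2$ and falls further in $23$, so $t_3\ge\eta w/b$. On entering $13$ we therefore have
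\begin{equation}\label{Y}
X_1=0,\qquad X_4=-\Delta,\qquad X_2=-Y,\quad\text{where } Y=gt_3\ge\eta^2w .
\end{equation}

\emph{Some round starts with $\Delta\le w$.} Suppose first that element $4$ is active during some round. When it switches off, $X_3\le0=X_4$. Since $v_3=v_4$ in the state $12$, we get $\Delta'\le w'$.

Otherwise every round ends with $13\to1\to12\to2$. In such a round
\[
bt_1=Y+|c|t_{13},\qquad w'=gt_1+|c|t_{12},\qquad \Delta'=\Delta+(1-\beta)(t_{13}+t_1+t_{12}).
\]
Hence $w'\ge Y\ge w$. Using \eqref{small}, \eqref{Y} and $b+1-\beta=\delta<g$, we obtain
\[
\Delta'-w'\le\Delta+|c|t_{13}+(1-\beta-g)t_1=\Delta-Y+(\delta-g)t_1\le(\Delta-w)-(\eta^2-1)w .
\]
So $\Delta-w$ becomes negative after finitely many rounds.

\emph{A round with $\Delta\le w$ cannot be completed.} By \eqref{Y}, $X_4-X_2=Y-\Delta>0$ on entering $13$. In the states $13$ and $1$ we have $v_4\ge v_2$, $v_4\ge b$ and $\dot D=\beta-1$. So element $4$ switches on strictly before element $2$, after a time at most $\Delta/b$. In particular \eqref{gbig} holds. At that moment
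\[
-X_2\ge Y-\Delta,\qquad D\ge-\Delta-(1-\beta)\frac{\Delta}{b}=-\frac{\delta\Delta}{b}.
\]
The path then stays in the states $134$ and $14$ until $X_2=0$. In these states $\dot D=a+\beta>b+\beta\ge v_2$, so $D-X_2$ increases. When $X_2=0$ we get
\[
0\ge D\ge Y-\Big(1+\frac\delta b\Big)\Delta\ge\Big(\eta^2-1-\frac\delta b\Big)w .
\]
Thus $g^2\le b(b+\delta)<2\beta$, because $b<\beta<1$ and $\delta<1$. This contradicts \eqref{gbig} and completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{FT} T. Fukai and S. Tanaka. A simple neural network exhibiting selective activation of neuronal ensembles: from winner-take-all to winners-share-all. \emph{Neural Computation}, 9:77--97, 1997.
\bibitem{ML} R. M. May and W. J. Leonard. Nonlinear aspects of competition between three species. \emph{SIAM J. Appl. Math.}, 29:243--253, 1975.
\bibitem{Rab} M. Rabinovich, A. Volkovskii, P. Lecanda, R. Huerta, H. D. I. Abarbanel and G. Laurent. Dynamical encoding by networks of competing neuron groups: winnerless competition. \emph{Phys. Rev. Lett.}, 87:068102, 2001.
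\bibitem{KS} V. Kirk and M. Silber. A competition between heteroclinic cycles. \emph{Nonlinearity}, 7:1605--1621, 1994.
\bibitem{K24} A. G. Korotkov, S. Yu. Zagrebin, E. Yu. Kadina and G. V. Osipov. Switching activity in an ensemble of excitable neurons. \emph{Regul. Chaotic Dyn.}, 29:886--900, 2024.
\bibitem{K25} A. Korotkov et al. Heteroclinic cycles and switching activity in model of neuronal ensemble. \emph{Eur. Phys. J. Spec. Top.}, 2025. doi:10.1140/epjs/s11734-025-01840-4.
\bibitem{KSGO} A. Korotkov, E. Syundyukova, E. Gubina and G. Osipov. Heteroclinic networks in an ensemble of generalized Lotka--Volterra elements. arXiv:2512.08338, 2025.
\bibitem{HS} J. Hofbauer and K. Sigmund. \emph{Evolutionary Games and Population Dynamics}. Cambridge University Press, 1998.
\bibitem{Pod} O. Podvigina. Stability and bifurcations of heteroclinic cycles of type Z. \emph{Nonlinearity}, 25:1887--1917, 2012.
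\bibitem{ADP} H. N. Alishah, P. Duarte and T. Peixe. Asymptotic Poincar\'e maps along the edges of polytopes. arXiv:1411.6227, 2014.
\bibitem{PR} T. Peixe and A. A. Rodrigues. Stability of heteroclinic cycles: a new approach. arXiv:2204.00848, 2022.
\bibitem{BP} O. Biggar and C. Papadimitriou. Computing stable limit cycles of learning in games. arXiv:2602.11315, 2026.
\bibitem{AL} E. Akin and V. Losert. Evolutionary dynamics of zero-sum games. \emph{J. Math. Biol.}, 20:231--258, 1984.
\bibitem{Fl} L. Flokas, E.-V. Vlatakis-Gkaragkounis, T. Lianeas, P. Mertikopoulos and G. Piliouras. No-regret learning and mixed Nash equilibria: they do not mix. arXiv:2010.09514, 2020.
\bibitem{CP} Y. K. Cheung and G. Piliouras. Chaos, extremism and optimism: volume analysis of learning in games. arXiv:2005.13996, 2020.
\bibitem{Hi} D. Hirota. When basin probabilities become noncomputable in replicator dynamics. arXiv:2612.02944, 2026.
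\bibitem{HSV} J. Hofbauer, S. Sorin and Y. Viossat. Time average replicator and best-reply dynamics. \emph{Math. Oper. Res.}, 34:263--269, 2009.
\end{thebibliography}

\end{document}
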